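\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Rooted Complete Minors in Polytope Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gr\"unbaum, the graph of every $d$-dimensional convex polytope has a $K_{d+1}$ minor. We determine how large a complete minor survives when some vertices are prescribed to lie in distinct branch sets.

For $t \ge m \ge 1$, we show that the following are equivalent: (i) in every $d$-polytope, any $m$ or fewer vertices lie in distinct branch sets of a $K_t$ minor, and (ii) $t+\floor{m/4} \le d+1$. In particular, any $\floor{(4d+7)/5}$ vertices are the roots of a complete minor, and for $d\ge 2$ this number is best possible.

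The proof has two parts. Affinely independent vertices can always be prescribed in a $K_{d+1}$ minor, and any $m$ vertices meet some face of codimension at most $m/4$ in an affinely independent set.
\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a convex polytope form a graph, and two classical theorems show how the dimension of the polytope is reflected in that graph. Balinski \cite{Bal} proved that the graph of a $d$-polytope is $d$-connected, and Gr\"unbaum \cite{Gru} proved that it contains a subdivision of $K_{d+1}$. The first theorem supplies paths between whichever vertices we choose. The second supplies a much richer configuration, but says little about where it lies.

It is natural to ask how many vertices can be prescribed in Gr\"unbaum's theorem. His proof allows one branch vertex to be chosen. Gallivan, Lockeberg and McMullen \cite{GLM} showed that three can be chosen when $d=3$, but that for every $d \ge 4$ some $d$-polytope has three vertices which are not all branch vertices of any subdivided $K_{d+1}$. So for subdivisions there is very little freedom.

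Here we consider the same question for minors. A \emph{$K_t$ model} in a graph is a family of $t$ disjoint non-empty vertex sets, its \emph{branch sets}, such that each induces a connected subgraph and any two are joined by an edge. The model is \emph{$T$-rooted} if every vertex of $T$ lies in a branch set and no two lie in the same one. In this paper we determine, for all $d$, $m$ and $t$, whether every set $T$ of at most $m$ vertices in every $d$-polytope admits a $T$-rooted $K_t$ model.

Some cases follow from results on general graphs. Fabila-Monroy and Wood \cite{FW} showed that four vertices of a $3$-connected planar graph root a $K_4$ model if and only if they do not lie on a common face. This settles $d=3$. In higher dimensions, the rerouting method of Robertson and Seymour \cite{RS} turns a $K_{2m}$ model in an $m$-connected graph into a $K_m$ model with prescribed roots, which allows about $d/2$ roots. The closest work on polytopes concerns the weaker requirement that $2k$ given vertices be joined in prescribed pairs by disjoint paths. Larman and Mani \cite{LM} showed that this is possible for $k \le (d+1)/3$, and Werner and Wotzlaw \cite{WW} for $k\le (d+2)/3$. Gallivan \cite{Gal} showed that it can fail for $k>(2d+3)/5$.

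Our answer is that every four prescribed vertices cost exactly one branch set. For $t\ge m$, a rooted $K_t$ model always exists if and only if
\[ t+\floor{m/4}\le d+1 \]
(Theorem~\ref{thm_main}). For example, any three vertices can be prescribed in a $K_{d+1}$ model, in contrast to the situation for subdivisions. At the other end of the range, any $\floor{(4d+7)/5}$ vertices root a complete minor. The extremal polytopes are Gallivan's.

The result rests on two theorems of independent interest. Theorem~\ref{thm_indep} says that all $d+1$ roots of a $K_{d+1}$ model can be prescribed, provided they are affinely independent. Its proof follows Gr\"unbaum's induction through vertex figures, and uses the matroid form of Menger's theorem to keep the roots independent as they move. Theorem~\ref{thm_face} says that any $m$ vertices meet some face of codimension at most $m/4$ in an affinely independent set. In particular, a polytope with $n$ vertices has a simplex face of codimension at most $n/4$. The idea of moving terminals into a simplex face was used by Werner and Wotzlaw \cite{WW} for polytopes with few vertices. They relied on Kalai's bound $n-d-1$ for the codimension \cite{Kal}.

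We end with an application to subdivisions of an arbitrary graph with all branch vertices prescribed (Corollary~\ref{cor_subdiv}).

\section{Preliminaries}

\subsection{Notation and Conventions}

Throughout, $P$ is a convex $d$-polytope in $\R^d$, with vertex set $V(P)$ and graph $G=G(P)$. The set of neighbours of a vertex $v$ is $N(v)$. We count $P$ as a face of itself, and the \emph{codimension} of a face $F$ is $d-\dim F$.

\emph{Independent} always means affinely independent. The \emph{rank} $r(X)$ of a set of points is the size of a largest independent subset, so $r(V(P))=d+1$.

For vertex sets $T$ and $Y$, a \emph{$T$--$Y$ path} is a path which meets $T$ exactly in its first vertex and $Y$ exactly in its last. A vertex of $T\cap Y$ is a $T$--$Y$ path by itself. Disjoint paths are vertex-disjoint.

\subsection{Background from polytope theory}

We use the following standard facts, for which see \cite[Lectures 2 and 3]{Zie}.
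\begin{itemize}
\item The graph of a face is an induced subgraph of $G$, and is connected.
\item Every proper face is the intersection of the facets containing it.
\item For every vertex $v$, the set $\{v\}\cup N(v)$ has rank $d+1$.
\item A vertex which does not maximize an affine function on $P$ has a neighbour where the function is larger.
\end{itemize}

The next lemma is the content of Balinski's argument \cite{Bal}.

\begin{lemma}\label{lem_bal}
\leavevmode
\begin{enumerate}
\item Let $f$ be an affine function which is positive at some vertex. Then the vertices with $f>0$ induce a connected subgraph of $G$, and every vertex with $f=0$ has a neighbour in this subgraph.
\item If $Z\subseteq V(P)$ and $r(Z)\le d-1$, then $G-Z$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
From any vertex, a path on which $f$ strictly increases leads to the face where $f$ is maximal. The graph of that face is connected, and (1) follows.

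For (2), let $a$ and $b$ be vertices outside $Z$. As $r(Z\cup\{a\})\le d$, some non-zero affine function $f$ vanishes on $Z\cup\{a\}$. Choose its sign so that $f(b)\ge 0$ and $f$ is positive at some vertex. By (1), there is a path from $a$ to $b$ whose inner vertices have $f>0$. This path avoids $Z$.
\end{proof}

\subsection{Menger's theorem with independent endpoints}

Let $T,Y\subseteq V(P)$. By a theorem of Perfect \cite{Per}, the sets of last vertices of families of disjoint $T$--$Y$ paths are the independent sets of a matroid on $Y$. By Menger's theorem, the rank $\rho(A)$ of $A\subseteq Y$ in this matroid is the least size of a vertex set meeting all $T$--$Y$ paths that end in $A$. (Both theorems are applied to the digraph obtained by directing every edge both ways, and then deleting the arcs which enter $T$ or leave $Y$.)

Edmonds' matroid intersection theorem \cite{Edm} says that a largest subset of $Y$ which is independent both in this matroid and affinely has size
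\[ \min_{W\subseteq Y}\ \bigl(\rho(Y\setminus W)+r(W)\bigr). \]
This gives the following known form of Menger's theorem.

\begin{theorem}\label{thm_menger}
Either there are $|T|$ disjoint $T$--$Y$ paths whose last vertices are independent, or there are sets $X\subseteq V(P)$ and $W\subseteq Y$ with $|X|+r(W)<|T|$ such that every $T$--$Y$ path meets $X\cup W$.
\end{theorem}

In a polytope, Lemma~\ref{lem_bal} often excludes the second alternative.

\begin{lemma}\label{lem_route}
Let $T,Y\subseteq V(P)$, where $T\cap Y$ is independent and $|T|\le r(Y)$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $|T|\le d$, or
\item $T$ is independent, and $\{v\}\cup N(v)\subseteq Y$ for some $v\in T$.
\end{enumerate}
Then there are $|T|$ disjoint $T$--$Y$ paths whose last vertices are independent.
\end{lemma}

\begin{proof}
Otherwise take $X$ and $W$ as in Theorem~\ref{thm_menger}, and put $Z=X\cup W$. No component of $G-Z$ meets both $T$ and $Y$. In particular $T\cap Y\subseteq Z$.

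Since $r(Z)<|T|\le r(Y)$, we have $Y\not\subseteq Z$. We also have $T\not\subseteq Z$. For otherwise $T\setminus X$ would be a subset of $W$ and of the independent set $T\cap Y$, giving $|X|+r(W)\ge |T|$. Hence $G-Z$ is disconnected, and $r(Z)\ge d$ by Lemma~\ref{lem_bal}(2). It follows that $r(Z)=d$ and $|T|=d+1$, so we are in case (b).

Let $f$ be a non-zero affine function vanishing on $Z$. As $r(T)=d+1$, we may assume that $f$ is positive somewhere on $T$. Since $v\in T\cap Y\subseteq Z$, we have $f(v)=0$. By Lemma~\ref{lem_bal}(1), the vertices with $f>0$ induce a connected subgraph containing a neighbour of $v$. This subgraph avoids $Z$ and meets both $T$ and $Y$, a contradiction.
\end{proof}

\section{Prescribing the Roots of a Complete Minor}

\subsection{Prescribing independent roots}

\begin{theorem}\label{thm_indep}
If $T$ is an independent set of vertices of a $d$-polytope $P$, then $G(P)$ has a $T$-rooted $K_{d+1}$ model.
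\end{theorem}

\begin{proof}
Enlarging $T$, we may assume that $|T|=d+1$. We use induction on $d$. The cases $d\le 1$ are trivial, so let $d\ge 2$, and fix $v\in T$.

Let $H$ be a hyperplane strictly separating $v$ from the other vertices, and let $Q=P\cap H$ be the vertex figure. This is a $(d-1)$-polytope, whose $j$-faces are the sets $F\cap H$ for the $(j+1)$-faces $F$ of $P$ containing $v$ \cite[\S 2.1]{Zie}. For a vertex $x\ne v$ of $P$, write $\pi(x)$ for the point where the segment from $v$ to $x$ meets $H$. Then $\pi$ maps $N(v)$ bijectively onto $V(Q)$. Since $\pi(x)-v$ is a positive multiple of $x-v$, and $v\notin H$,
\begin{equation}\label{eq_proj}
v,x_1,\ldots,x_j \text{ are independent}\iff \pi(x_1),\ldots,\pi(x_j)\text{ are independent.}
\end{equation}

For each $2$-face $F$ containing $v$, let $R_F$ be the path obtained by deleting $v$ from the cycle $G(F)$. Its two ends lie in $N(v)$ and its inner vertices do not. The map $\pi$ takes its vertices into the edge $F\cap H$ of $Q$. Two such faces meet in $v$ or in an edge at $v$, so two of these paths can share only an end. Thus
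\[ K=\bigcup_F R_F \]
is a subdivision of $G(Q)$ in $G-v$, with branch vertices $N(v)$. We move the roots first to $K$, and then along $K$ to its branch vertices.

\smallskip
\textbf{Step 1. Moving the roots to $K$.}
Apply Lemma~\ref{lem_route}(b) with $Y=V(K)\cup\{v\}$. One of the resulting paths is the single vertex $v$. Call the others $L_1,\ldots,L_d$. Each $L_i$ starts in $T\setminus\{v\}$ and meets $K$ only in its last vertex $x_i$. By \eqref{eq_proj}, the points $\pi(x_1),\ldots,\pi(x_d)$ are independent. Each is a vertex of $Q$ or an interior point of an edge of $Q$.

\smallskip
\textbf{Step 2. Moving the roots to $N(v)$.}
Consider these $d$ points one at a time. Suppose the current point is interior to an edge. It is not in the affine hull of the other $d-1$ points, so one of the two ends of that edge is not in this hull either. Replace the point by such an end. This preserves independence.

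We finish with $u_1,\ldots,u_d\in N(v)$ such that $\pi(u_1),\ldots,\pi(u_d)$ are independent, and in particular distinct. If $x_i\in N(v)$, then $u_i=x_i$, and we let $S_i$ be this single vertex. Otherwise $x_i$ is an inner vertex of a unique $R_F$, and $u_i$ is an end of $R_F$. In that case let $S_i$ be the subpath of $R_F$ from $x_i$ to $u_i$.

As $v,x_1,\ldots,x_d$ are independent, each $R_F$ contains at most two of the $x_i$. If $x_i$ and $x_j$ are inner vertices of the same $R_F$, then $u_i$ and $u_j$ are its two ends. Exchanging $u_i$ and $u_j$ if necessary, we can make $S_i$ and $S_j$ disjoint. Since the only branch vertex on $S_i$ is $u_i$, all the paths $S_1,\ldots,S_d$ are now disjoint.

\smallskip
\textbf{Step 3. Lifting a model from $Q$.}
The $S_i$ are disjoint and none contains two branch vertices, so every $R_F$ has an edge lying in no $S_i$. Delete one such edge from each $R_F$. Then $K$ falls into disjoint trees $K_u$, one containing each $u\in N(v)$, and $S_i\subseteq K_{u_i}$. Moreover, $K_u$ and $K_{u'}$ are joined by an edge of $G$ whenever $\pi(u)$ and $\pi(u')$ are adjacent in $Q$.

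By induction, $G(Q)$ has a $K_d$ model $B_1,\ldots,B_d$ with $\pi(u_i)\in B_i$. Put
\[ X_i=V(L_i)\ \cup \bigcup_{u\in N(v),\ \pi(u)\in B_i} V(K_u) \qquad (1\le i\le d). \]
Each $X_i$ is connected, because $x_i\in K_{u_i}$. The $X_i$ are disjoint, because the $L_i$ are disjoint and $L_i$ meets $K$ only in $x_i$. Any two are joined by an edge. Finally, each $X_i$ avoids $v$ and contains its neighbour $u_i$. So $\{v\},X_1,\ldots,X_d$ is a $T$-rooted $K_{d+1}$ model.
\end{proof}

It is enough that the roots lying in some large face be independent.

\begin{cor}\label{cor_face}
Let $T\subseteq V(P)$, and let $F$ be a face of dimension $e$ such that $T\cap F$ is independent and $|T|\le e+1$. Then $G(P)$ has a $T$-rooted $K_{e+1}$ model.
\end{cor}

\begin{proof}
If $F=P$, this is Theorem~\ref{thm_indep}. Otherwise $|T|\le d$, and Lemma~\ref{lem_route}(a) gives $|T|$ disjoint $T$--$V(F)$ paths whose last vertices form an independent set $T'$. By Theorem~\ref{thm_indep}, $G(F)$ has a $T'$-rooted $K_{e+1}$ model. Add each path to the branch set containing its last vertex.
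\end{proof}

\subsection{Finding a face on which the roots are independent}

\begin{theorem}\label{thm_face}
For every $T\subseteq V(P)$ there is a non-empty face $F$, of codimension at most $|T|/4$, such that $T\cap F$ is independent.
\end{theorem}

A \emph{dependency} is a non-zero function $\lambda\colon T\to\R$ such that $\sum_{x\in T}\lambda(x)f(x)=0$ for every affine function $f$. No vertex is a convex combination of other vertices, so
\begin{equation}\label{eq_two}
\text{every dependency is positive at two or more points, and negative at two or more.}
\end{equation}

Say that $x\in T$ is \emph{free} in a face $F$ if every dependency supported in $T\cap F$ vanishes at $x$. The points of $T\setminus F$ are free in $F$, and a point which is free in $F$ is free in every face of $F$. The set $T\cap F$ is independent exactly when all points of $T$ are free in $F$. The theorem will follow by iterating the next proposition.

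\begin{prop}\label{prop_four}
Suppose that $T\neq\emptyset$ and no point of $T$ is free in $P$. Then for some $j\ge 1$ there is a non-empty face, of codimension at most $j$, in which at least $4j$ points of $T$ are free.
\end{prop}

We prepare its proof with a lemma. Under the hypotheses of the proposition we have $d\ge 2$, by \eqref{eq_two}. A \emph{gap} is a non-empty set of the form $T\setminus E$, where $E$ is a facet of $P$. A set $Z\subseteq T$ is \emph{closed} if it contains every gap that it meets.

\begin{lemma}\label{lem_gaps}
Let $d\ge 2$.
\begin{enumerate}
\item A dependency either vanishes on a gap, or takes both signs on it.
\item For distinct $x,y\in T$, some gap contains $x$ but not $y$.
\item If $Z$ is closed and $\lambda$ is a dependency which does not vanish on $Z$, then the function equal to $\lambda$ on $Z$ and to $0$ elsewhere is a dependency.
\item If all but at most one of the points of a gap are free in a face $F$, then all of them are.
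\item Let $A$ be a gap with $|A|\le 3$, and let $F$ be a non-empty face. Then all points of $A$ are free in some non-empty face which is $F$ or a facet of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each facet $E$, let $f_E$ be an affine function which is zero on $E$ and positive on $P\setminus E$. The equation $\sum\lambda(x)f_E(x)=0$ gives (1), and (4) follows from (1). Item (2) holds because $\{y\}$ is the intersection of the facets containing $y$.

The $f_E$ span the space of affine functions. So a non-zero function on $T$ is a dependency as soon as it satisfies the equations for the $f_E$. If $Z$ is closed, each of these equations involves only points of $Z$ or only points outside $Z$. This gives (3).

For (5), write $A=T\setminus E$. We may assume that some $x\in A$ is not free in $F$. Then $x\in F$ and $\dim F\ge 2$. Since $E\cap F$ is a face of $F$, possibly empty, which does not contain $x$, some facet $F'$ of $F$ contains $E\cap F$ but not $x$. The set $A'=(T\cap F)\setminus F'$ contains $x$ and is a subset of $A$. By (1), applied to the polytope $F$ and the set $T\cap F$, we have $|A'|\ge 2$. The points of $A'$ are free in $F'$, so by (4) all points of $A$ are.
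\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_four}]
Suppose that the proposition fails. A gap $T\setminus E$ is free in the facet $E$, so every gap has at most three points. By Lemma~\ref{lem_gaps}(1), every gap has at least two.

We will start from $P$ and pass to smaller faces using Lemma~\ref{lem_gaps}(5). Call one such step a \emph{move} on the gap $A$. By our assumption,
\[ (\ast)\qquad \text{for no $j\ge 1$ can $j$ moves free $4j$ or more points.} \]
In counting the points freed, we use Lemma~\ref{lem_gaps}(4) without further mention.

\smallskip
\textbf{Claim 1:} \emph{Every gap has three points.}

Otherwise, regard the two-point gaps as the edges of a graph, and let $Z$ be the vertex set of a component with at least one edge. A move on any gap meeting $Z$ frees all of $Z$, so $|Z|\le 3$ by $(\ast)$. By \eqref{eq_two} and Lemma~\ref{lem_gaps}(3), $Z$ is not closed. Hence some gap $A$ meets $Z$ without lying in $Z$. If $|Z|=2$, we can choose $A$ to contain just one point of $Z$, by Lemma~\ref{lem_gaps}(2). As $Z$ is a component, $|A|=3$. So $|A\cup Z|\ge 4$, and the move on $A$ contradicts $(\ast)$.

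\smallskip
\textbf{Claim 2:} \emph{Distinct gaps share at most one point, and every point lies in at least two gaps.}

If two gaps shared two points, a move on one would free all four points of their union. For the second assertion, Lemma~\ref{lem_gaps}(2) shows that any $x\in T$ lies in a gap $A$. For $y\in A\setminus\{x\}$, it also shows that $x$ lies in a gap avoiding $y$.

\smallskip
By Claims 1 and 2, the bipartite incidence graph of points and gaps has minimum degree at least $2$ and no $4$-cycle. Take a shortest cycle in it, say
\[ p_0,\ A_1,\ p_1,\ A_2,\ \ldots,\ A_g,\ p_g=p_0. \]
It has length $2g$, where $g\ge 3$. Write $A_i=\{p_{i-1},p_i,q_i\}$. The cycle has no chord, so no $q_i$ is a $p_j$. The $q_i$ are distinct, since otherwise there would be a cycle of length at most $g+2<2g$. So
\[ Z=\{p_1,\ldots,p_g,q_1,\ldots,q_g\} \]
has $2g$ points. Once all the $p_i$ are free, all of $Z$ is free.

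\smallskip
\textbf{Case 1. $g$ is even.}
The $g/2$ moves on $A_1,A_3,\ldots,A_{g-1}$ free $Z$, contradicting $(\ast)$.

\smallskip
\textbf{Case 2. $g$ is odd and $g\ge 5$.}
Let $A\ne A_g$ be another gap containing $q_g$. It is not one of the $A_i$. If it contained a second point of $Z$, the incidence graph would have a cycle of length at most $g+4<2g$. Hence $|Z\cup A|=2g+2$.

The moves on $A_1,A_3,\ldots,A_{g-2}$ free $p_0,\ldots,p_{g-2}$. A further move on $A$ frees $q_g$, and therefore $p_{g-1}$. So $(g+1)/2$ moves free $Z\cup A$, contradicting $(\ast)$.

\smallskip
\textbf{Case 3. $g=3$.}
Let $o_i$ be the one point among $p_1,p_2,p_3$ which is not in $A_i$. For $\{i,j,k\}=\{1,2,3\}$ we have
\[ Z\setminus A_i=\{o_i,q_j,q_k\},\qquad A_j\setminus A_i=\{o_i,q_j\},\qquad A_k\setminus A_i=\{o_i,q_k\}. \]
Thus if $A_i$ and one further point of $Z$ are free, all of $Z$ is free.

Suppose a gap $A$ meets $Z$ in exactly one point. Choose $A_i$ avoiding that point. The moves on $A$ and $A_i$ free eight points, contradicting $(\ast)$. So every gap meeting $Z$ has at least two points in $Z$. Let $W$ be the set of points outside $Z$ which lie in such gaps. The moves on $A_1$ and $A_2$ free $Z\cup W$, and so $|W|\le 1$.

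We claim that $Z\cup W$ is closed. If not, then $W=\{w\}$ and some gap $A$ containing $w$ avoids $Z$. Take a gap $\{w,z,z'\}$ with $z,z'\in Z$, and choose $i$ with $z\in A_i$. By Claim 2, $z'\notin A_i$. The moves on $A$ and $A_i$ free $w$ and $z$, hence $z'$, and hence all nine points of $Z\cup A$. This contradicts $(\ast)$, and proves the claim.

Now fix $i$. By $(\ast)$, the move on $A_i$ does not free all of $Z\cup W$. So some dependency vanishes on $A_i$ but not on $Z\cup W$. By Lemma~\ref{lem_gaps}(3), there is a dependency $\lambda$ supported in $\{o_i,q_j,q_k\}\cup W$. By \eqref{eq_two}, $W=\{w\}$, and $\lambda$ is positive at two of these four points and negative at the other two. Lemma~\ref{lem_gaps}(1), applied to $A_j$ and $A_k$, shows that $\lambda(q_j)$ and $\lambda(q_k)$ have the sign opposite to $\lambda(o_i)$. Hence $\lambda(w)$ and $\lambda(o_i)$ have the same sign. As $\lambda(q_i)=0$, the set $\{w,o_i,q_i\}$ is not a gap. This holds for each $i$.

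By Claim 2, a gap containing $w$ consists of $w$ and two points of $Z$ which lie in no common $A_i$. We have just excluded the pairs $\{o_i,q_i\}$, so it has the form $\{w,q_i,q_j\}$. But $w$ lies in at least two gaps, and any two sets of this form share two points. This contradicts Claim 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_face}]
We use induction on $|T|$, for all polytopes at once. Points which are free in $P$ occur in no dependency, so we may delete them from $T$. If nothing remains, take $F=P$.

Otherwise Proposition~\ref{prop_four} gives $j\ge 1$ and a non-empty face $F_1$ of codimension at most $j$, such that the set $T_1$ of points not free in $F_1$ has size at most $|T|-4j$. By induction, $F_1$ has a non-empty face $F$, of codimension at most $|T|/4-j$ in $F_1$, with $T_1\cap F$ independent. Any dependency supported in $T\cap F$ would be supported in $T_1\cap F$. So $T\cap F$ is independent.
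\end{proof}

The bound in Theorem~\ref{thm_face} is analogous to the theorem of Alon, Mubayi and Thomas \cite{AMT} that a triangle-free graph with $m$ edges can be made a forest by deleting at most $m/4$ vertices. Points play the role of edges, and gaps that of vertices.

\subsection{Prescribing arbitrary roots}

We can now prove our main result.

\begin{theorem}\label{thm_main}
For integers $d\ge 1$ and $t\ge m\ge 1$, the following are equivalent:
\begin{enumerate}
\item for every $d$-polytope $P$ and every set $T$ of at most $m$ vertices, $G(P)$ has a $T$-rooted $K_t$ model, and
\item $t+\floor{m/4}\le d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2) $\Rightarrow$ (1), take a face $F$ as in Theorem~\ref{thm_face}. Its dimension $e$ satisfies
\[ e+1\ \ge\ d+1-\floor{m/4}\ \ge\ t\ \ge\ |T|. \]
Corollary~\ref{cor_face} gives a $T$-rooted $K_{e+1}$ model. Discard $e+1-t$ branch sets which contain no root.

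For (1) $\Rightarrow$ (2) we use Gallivan's polytopes \cite{Gal}, in the form given in \cite{WW}. Applying (1) to a simplex shows that $t\le d+1$. Put $j=\floor{m/4}$, so that $3j\le d+1$. Let $P$ be the join of $j$ squares and $d+1-3j$ points, that is, their convex hull when placed in affinely independent subspaces. This is a $d$-polytope with $d+1+j$ vertices. Each square is a face, so the $2j$ diagonals of the squares are disjoint non-edges of $G(P)$.

Let $T$ consist of the $4j$ vertices of the squares, and take a $T$-rooted $K_t$ model. For each diagonal, the two branch sets containing its ends are joined by an edge, so they are not both singletons. Hence at least $2j$ branch sets have two or more vertices. Counting vertices gives $t+2j\le d+1+j$, which is (2).
\end{proof}

Taking $t=m$, and noting that $m+\floor{m/4}\le d+1$ is equivalent to $5m\le 4d+7$, we obtain the largest possible number of roots.

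\begin{cor}\label{cor_roots}
Every set $T$ of at most $\floor{(4d+7)/5}$ vertices of a $d$-polytope roots a $K_{|T|}$ model. For $d\ge 2$, this bound cannot be increased.
\end{cor}

\begin{proof}
Only sharpness remains. Let $m=\floor{(4d+7)/5}+1$ and $j=\floor{m/4}$. For $d\ge 2$ we have $4\le m\le d+2$, and so $4j\le m\le d+1+j$. Thus the polytope in the last proof exists, and has a set $T$ of $m$ vertices including all those of the squares. The same count shows that a $T$-rooted model has at most $d+1-j<m$ branch sets, which is impossible.
\end{proof}

\subsubsection*{Some special cases}

Any three vertices of a $d$-polytope can be prescribed in a $K_{d+1}$ model, whereas the four vertices of the square in an iterated pyramid over a square cannot. For $d\ge 7$, any seven vertices can be prescribed in a $K_d$ model. Any six vertices of a $6$-polytope root a $K_6$ model, and the corresponding statement for $5$-polytopes is false. If some facet of a $d$-polytope is a simplex, then Corollary~\ref{cor_face} shows that any $d$ vertices root a $K_d$ model.

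\subsection{Prescribing the branch vertices of a subdivision}

In higher dimensions, the same two theorems give subdivisions as well as minors.

\begin{cor}\label{cor_subdiv}
Let $J$ be a graph with $p$ vertices, none isolated, and $q$ edges. Let $P$ be a $d$-polytope with
\[ d+1\ge 2q+\floor{p/4}. \]
Then, however the vertices of $J$ are identified with distinct vertices of $P$, the graph $G(P)$ contains a subdivision of $J$ with these branch vertices.
\end{cor}

\begin{proof}
Write $T=V(J)\subseteq V(P)$. For each $x\in T$, choose $\deg_J(x)-1$ neighbours of $x$ in $G(P)$. We choose them one at a time, each outside the affine hull of $T$ and of all earlier choices. This is possible because that hull contains $x$ and has rank less than $2q\le d+1$, while $\{x\}\cup N(x)$ has rank $d+1$. Let $U_x$ consist of $x$ and the neighbours chosen for it, and put $U=\bigcup_{x\in T}U_x$. Then $|U|=2q$, and every dependency among the points of $U$ is supported in $T$.

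Apply Theorem~\ref{thm_face} to $T$. The resulting face $F$ has $U\cap F$ independent and $\dim F+1\ge 2q$. By Corollary~\ref{cor_face}, there is a $U$-rooted model of a complete graph.

For each $x\in T$, assign the points of $U_x$ bijectively to the edges of $J$ at $x$. For an edge $xy$ of $J$, join its two assigned points by a path inside the union of their branch sets. Extend the path by an edge to $x$ if it does not already end there, and likewise for $y$. These paths have no inner vertex in $T$, and meet only in common ends.
\end{proof}

When $J$ is a matching with $k$ edges, the hypothesis reads $k\le (2d+3)/5$, so Gallivan's examples \cite{Gal} show that the corollary is sharp in this case. We do not claim that it is sharp for other graphs $J$.

\end{document}
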